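# Every simple spectral type occurs at a corner: an inverse spectral theorem for the Neumann–Poincaré operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A corner of angle $\theta$ gives the planar Neumann–Poincaré operator the essential spectrum $[-b,b]$, where $b=\frac12|1-\theta/\pi|$. We prove that every even measure with this support, and with no atoms at $0,\pm b$, is exactly the spectral type of a piecewise $C^1$ curve that has one corner and is analytic elsewhere. In particular, any symmetric countable subset of $(-b,b)\setminus\{0\}$ occurs as the set of embedded eigenvalues, and the spectrum can be purely singular continuous or pure point. The curves have no symmetry.

## 1. Introduction

For a Lipschitz Jordan curve $\Gamma\subset\mathbb C$, let
$$\mathcal K^*_\Gamma f(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_\Gamma\frac{(x-y)\cdot n_x}{|x-y|^2}f(y)\,ds(y).$$
This operator is self-adjoint on the mean-zero space $H_0^{-1/2}(\Gamma)$ with the single-layer inner product. Passing to $H^{-1/2}(\Gamma)$ only adds the simple eigenvalue $1/2$.

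**Previous results.** For a sufficiently smooth curve with one corner, the essential spectrum is $[-b,b]$ [PP2, BZ]. The following is known about its structure.

- For piecewise $C^3$ curves, Perfekt [P] proved that the absolutely continuous spectrum is $[-b,b]$, with multiplicity one. There is no singular continuous spectrum, and eigenvalues can accumulate only at $0$ and $\pm b$.
- Following computations of Helsing, Kang and Lim [HKL], Li and Shipman [LS] constructed arbitrarily large finite sets of embedded eigenvalues using reflection symmetry. They asked whether there can be infinitely many, and whether symmetry is necessary [LS, §5, Questions 1 and 3].
- Li, Perfekt and Shipman [LPS] obtained infinitely many in $\mathbb R^3$, using rotational symmetry.

The computations in [HKL] also raised the possibility of singular continuous spectrum, but to our knowledge no Lipschitz example was known. Recent work on the inverse problem [AC] concerns uniqueness for smooth curves, where the operator is compact.

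**The result.** A *one-corner curve of angle* $\theta$ is a rectifiable Jordan curve that is real-analytic except at one point, where the tangent has one-sided limits enclosing an interior angle $\theta$. Such a curve is piecewise $C^1$ and bounds a Lipschitz domain.

**Theorem 1.** *Let $\theta\in(0,2\pi)\setminus\{\pi\}$ and $b=\frac12|1-\theta/\pi|$. Let $\mathfrak m$ be any finite even Borel measure with support $[-b,b]$ and no atoms at $0,\pm b$. There is a one-corner curve $\Gamma$ of angle $\theta$ such that $\mathcal K_\Gamma^*$ on $H_0^{-1/2}(\Gamma)$ is unitarily equivalent to multiplication by $x$ on $L^2(\mathfrak m)$. No Möbius or anti-Möbius map other than the identity preserves $\Gamma$.*

Evenness is necessary up to equivalence of measures, because $\mathcal K_\Gamma^*$ is always unitarily equivalent to $-\mathcal K_\Gamma^*$ on this space.

**Corollary 2.** *For every such angle, each of the following occurs for a one-corner curve without symmetry.*

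1. *The absolutely continuous spectrum is $[-b,b]$, and the set of eigenvalues is any prescribed symmetric countable subset of $(-b,b)\setminus\{0\}$, possibly dense.*
2. *Any prescribed even singular continuous measure on $[-b,b]$ is embedded in the absolutely continuous spectrum.*
3. *The spectrum is purely singular continuous.*
4. *There is an orthonormal basis of eigenfunctions.*

Thus infinitely many embedded eigenvalues occur in the plane, and symmetry is not needed. Our curves are only $C^1$ up to the corner, and by [P] the theorem is false with $C^3$ in place of $C^1$. We do not settle the questions of [LS] within the narrower piecewise $C^{2,\alpha}$ class, and we do not treat higher multiplicity.

**Method.** Sections 2 and 3 parametrize curves by a real function $Q$ on $[0,\infty)$ so that the spectral problem becomes a Dirac system with potential $Q$. The reduction has an error that is quadratic in $Q$ and depends only on its past values. Sections 4 and 5 choose $Q$ by a feedback rule that produces a prescribed singular measure exactly, despite this error. Section 6 iterates the construction.

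We use Schiffer's Bergman-space model [Sc, PP1], the Gelfand–Levitan method [GL], the algebra of integrable kernels [IIKS], and Potapov's idea of factoring a matrix function into elementary factors. Theorem 1 is an analogue of Totik's theorem that every measure of full support on the circle is equivalent to one whose Verblunsky coefficients tend to zero [Si, §2.10].

**Conventions.** Assume $0<\theta<\pi$; reflex angles are covered in Lemma 4. Put $\hat f(\xi)=\int f(t)e^{i\xi t}dt$. An even function of $\xi$ also denotes the corresponding Fourier multiplier. Set
$$\kappa(\xi)=\frac{\sinh(\pi-\theta)\xi}{\sinh\pi\xi},\qquad \gamma=-\frac{\kappa}{\kappa'},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathsf X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $\kappa(0)=2b$, $\kappa''(0)<0$, $\kappa'<0$ on $(0,\infty)$, and $\kappa(\xi)\sim e^{-\theta|\xi|}$ at infinity. The letter $c$ denotes small positive constants.

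## 2. The curves and their operators

Let $\Sigma_h=\{|\operatorname{Im}\zeta|<h\}$, and let $1_j$ be the indicator of $j\le\operatorname{Re}\zeta<j+1$. Call an operator $T$ between $L^2$ spaces on strips or on $\mathbb R$ *local* if $\|1_jT1_l\|\lesssim e^{-c|j-l|}$.

Local operators are closed under products, and are bounded in spaces with sufficiently weak exponential weights. A multiplier that is bounded and holomorphic in a strip about $\mathbb R$ is local, as one sees by shifting $\xi$ into the complex plane.

Let $\beta_h(\xi)=\sinh(2h\xi)/\xi$. The holomorphic extension of $\beta_h^{-1/2}f$ defines a unitary map $E_h$ from $L^2(\mathbb R)$ onto the Bergman space of $\Sigma_h$. The same shift shows that $E_h$ is local.

For $p$ holomorphic on $\Sigma_\theta$, put $d=\theta-|\operatorname{Im}\zeta|$ and
$$\|p\|=\sup_{\mathbb R}|p|+\sup_{\Sigma_\theta}d|p'|,\qquad F(\zeta)=\int_0^\zeta e^p,\qquad \ell_p(\zeta,\zeta')=\frac{F'(\zeta)F'(\zeta')}{4\pi\sinh^2\frac12(F(\zeta)-F(\zeta'))}.$$
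Define
$$L_hg(\zeta)=\int_{\Sigma_h}(\ell_p-\ell_0)(\zeta,\zeta')\,g(\overline{\zeta'})\,dA(\zeta'),\qquad B_h=E_h^*L_hE_h.$$
With $B=B_{\theta/2}$, define self-adjoint operators on $L^2(\mathbb R;\mathbb C^2)$ by
$$A_0=\begin{pmatrix}\kappa&0\\0&-\kappa\end{pmatrix},\qquad W(p)=\begin{pmatrix}\operatorname{Re}B&\operatorname{Im}B\\ \operatorname{Im}B&-\operatorname{Re}B\end{pmatrix},\qquad A=A_0+W(p).$$
Let $W_1$ be the derivative of $W$ at $p=0$. For a sufficiently small $c$, put
$$[p]_j=\sum_i e^{-c|i-j|}\sup\{|p(\zeta)|:|\operatorname{Re}\zeta-i|\le1,\ |\operatorname{Im}\zeta|\le3\theta/4\}.$$

**Lemma 3.** *If $\|p\|$ is small, the following hold with constants depending only on $\theta$.*

(a) *$e^F$ is injective on $\Sigma_\theta$, and $W=\kappa^{1/2}V\kappa^{1/2}$ with $\|1_jV1_l\|\lesssim\|p\|e^{-c|j-l|}$.*

(b) *The $(j,l)$ blocks of $W(p)$, $W_1(\dot p)$ and $W'(p)\dot p-W_1(\dot p)$ have norms $\lesssim e^{-c|j-l|}$ times $[p]_j$, $[\dot p]_j$ and $[p]_j[\dot p]_j$, respectively.*

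(c) *If $p$ is real on $\mathbb R$ and decays exponentially, then*
$$\int e^{i\xi t}\,W_1(p)_{11}e^{i\xi't}\,dt=-r(\xi)r(\xi')\frac{\sinh\pi(\xi+\xi')}{\xi+\xi'}\,\hat p(\xi+\xi'),\qquad r(\xi)=\Big(\frac{\xi\sinh\theta\xi}{\sinh^2\pi\xi}\Big)^{1/2}.$$

*Proof.* (a) We have $|p|\lesssim\|p\|(1+|\log d|)$. The Schwarzian derivatives of $e^F$ and $e^\zeta$ therefore differ by
$$p''-\tfrac12p'^2-\tfrac12(e^{2p}-1)=O(\|p\|d^{-2}).$$
The image of $\Sigma_\theta$ under $e^\zeta$ is a sector of opening $2\theta<2\pi$, hence a quasidisc. Ahlfors's theorem [A] says that a locally injective function on a quasidisc is injective if its Schwarzian is sufficiently small in the hyperbolic norm. Thus $e^F$ is injective.

Consequently $\ell_p$ is the pullback under $e^F$ of the kernel of the Beurling transform, up to sign. That transform is unitary, so $\|L_\theta\|\le2$. For large $|\operatorname{Re}(\zeta-\zeta')|$ we also have
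$$|\ell_p|\lesssim (dd')^{-1/4}e^{-|\operatorname{Re}(\zeta-\zeta')|/2}.$$
Hence $L_\theta$ is local. The Schwarz lemma, applied along $\lambda\mapsto\lambda p$, gives the extra factor $\|p\|$ in its block bounds.

By Plancherel, $B_h=\beta_h^{1/2}B^0\beta_h^{1/2}$ as a form on band-limited functions, where $B^0$ has kernel $\ell_p-\ell_0$ on $\mathbb R^2$. Therefore
$$B_{\theta/2}=(2\cosh\theta\xi)^{-1/2}B_\theta(2\cosh\theta\xi)^{-1/2}.$$
Since $(2\kappa\cosh\theta\xi)^{-1/2}$ is a local multiplier, (a) follows.

(b) For $\zeta,\zeta'\in\Sigma_{\theta/2}$, the kernel $\ell_p-\ell_0$ depends holomorphically on the restriction of $p$ to a rectangle in $\Sigma_{3\theta/4}$ extending one unit beyond the two points. It is $O(e^{-|\operatorname{Re}(\zeta-\zeta')|/2})$ whenever $\sup|p|$ is small on that rectangle, since the double poles cancel. Apply Cauchy's estimates in $p$ and the locality of $E_{\theta/2}$.

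(c) If $q'=p$, the linearized kernel is
$$\frac1{2\pi}\partial_t\partial_s\big[(q(t)-q(s))\coth\tfrac12(t-s)\big].$$
The Fourier transform of $\mathrm{p.v.}\,\frac12\coth(t/2)$ is $i\pi\coth\pi\xi$. The kernel thus has transform $i\xi\xi'(\coth\pi\xi+\coth\pi\xi')\hat q(\xi+\xi')$. Use $\hat p=-i\xi\hat q$ and multiply by $\beta_{\theta/2}^{1/2}$ in both variables. ∎

Define $k$ by
$$\hat k(2z)=i\kappa'(z)\frac{\tanh\pi z}{\sinh\theta z}.\tag{1}$$
The function $\hat k$ is odd and holomorphic for $|\operatorname{Im}\xi|<1$. It equals $\mp2i\theta e^{\mp\theta\xi}(1+O(e^{-c|\xi|}))$ as $\operatorname{Re}\xi\to\pm\infty$. Thus $k$ is real and odd on $\mathbb R$, and shifting the contour gives
$$|k^{(j)}(\zeta)|\lesssim e^{-|\operatorname{Re}\zeta|/2}\big(1+|\zeta-i\theta|^{-1-j}+|\zeta+i\theta|^{-1-j}\big)\quad\text{on }\Sigma_\theta,\quad j=0,1.$$

We will fix a large $\Lambda$ and then a small $\varepsilon\le1/\Lambda$. A *control* is a measurable function $Q:[0,\infty)\to[-\varepsilon,\varepsilon]$ equal to $\varepsilon$ on $[0,1)$. Extend it oddly and set
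$$p=k*Q+\Lambda e^{-\zeta^2}*Q^2+i\varepsilon^2\operatorname{sech}(\zeta/4),\qquad q_j=\|1_jQ\|_2.\tag{2}$$
The first term will produce the Dirac potential, the second excludes spectrum outside $[-b,b]$, and the third destroys symmetry.

The function $p$ is even, and
$$\|p\|\lesssim\varepsilon,\qquad [p]_j\lesssim\sum_l e^{-c|j-l|}q_l,\tag{3}$$
uniformly in $\Lambda$. From now on, $A$ is restricted to odd functions.

**Lemma 4.** *If $Q(t)\to0$ as $t\to\infty$, there are one-corner curves of angles $\theta$ and $2\pi-\theta$, without Möbius or anti-Möbius symmetry, for which $\mathcal K^*$ on $H_0^{-1/2}$ is unitarily equivalent to $A/2$.*

*Proof.* **The curve.** Since $F$ is odd and $e^F$ is injective, $\Phi=\cosh F$ identifies only $\zeta$ and $-\zeta$ in $\Sigma_\theta$. Hence $\Omega_\infty=\Phi(\Sigma_{\theta/2})$ is bounded by the simple analytic arc $\Phi(\mathbb R+i\theta/2)$ and the point $\infty$.

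On $\overline{\Sigma_{\theta/2}}$ we have $p\to0$ at infinity. Also $\operatorname{Im}F'(t)\asymp e^{-t/4}$ for $t>0$, so $\operatorname{Im}F(t)$ has a limit $\alpha$. At the two ends of the arc, both its argument and its outward tangent direction tend to $\alpha\pm\theta/2$. An inversion centred outside $\overline{\Omega_\infty}$ therefore gives a one-corner curve of angle $\theta$. An inversion centred inside gives the angle $2\pi-\theta$.

**The operator.** On the Bergman space of a domain $\Omega$, regarded as a real Hilbert space, consider the self-adjoint operator
$$T_\Omega f(z)=\frac1\pi\,\mathrm{p.v.}\!\int_\Omega\frac{\overline{f(z')}}{(z-z')^2}\,dA(z').$$
Let $\Omega$ be the interior of $\Gamma$. The map $f\mapsto\partial u$, with $u$ the harmonic extension of $f$, is an isomorphism from real $H^{1/2}(\Gamma)/\mathbb R$ onto this space.

The double-layer potential of $f$ is the real part of its Cauchy integral and has trace $(\frac12+\mathcal K)f$. By the Cauchy–Pompeiu formula, its $\partial$-derivative is $\frac12(1+T_\Omega)\partial u$. So $2\mathcal K$ is similar to $T_\Omega$. The same computation in the exterior gives $-2\mathcal K$. By duality, and because similar self-adjoint operators are unitarily equivalent, $2\mathcal K^*\cong T_\Omega$.

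The operator $T_\Omega$ is Möbius invariant and anticommutes with multiplication by $i$. In both cases it therefore suffices to compute $T_{\Omega_\infty}$.

Under $g=(f\circ\Phi)\Phi'$, this operator becomes $g\mapsto\mathrm{p.v.}\int\ell_p\,\bar g\,dA$ on the odd Bergman functions of $\Sigma_{\theta/2}$. Stokes's theorem and residues give
$$\mathrm{p.v.}\!\int_{\Sigma_{\theta/2}}\ell_0(\zeta,\zeta')\,\overline{e^{i\xi\zeta'}}\,dA(\zeta')=\kappa(\xi)e^{-i\xi\zeta}.$$
Conjugation by $E_{\theta/2}$ yields $y\mapsto(\kappa+B)\bar y$. In terms of real and imaginary parts, this is $A$.

**No symmetry.** A symmetry $M$ of $\partial\Omega_\infty$ fixes the corner $\infty$ and preserves $\Omega_\infty$. If $M$ is holomorphic, then $Mz=az+a'$ with $a>0$. A nontrivial translation would make the two asymptotic directions opposite. A nontrivial dilation would have its centre on the smooth arc and force that arc to be a line. Thus $M$ is the identity.

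An antiholomorphic $M$ must therefore be a reflection in a line. The coordinate $\cosh(\pi\zeta/\theta)$ identifies $\Omega_\infty$ with the right half-plane, where $M$ becomes reflection in a horizontal line. So the axis of $M$ contains points $\Phi(t+O(e^{-t}))$ for all large $t$. Along a straight line, $\arg z$ converges at rate $O(1/|z|)$. Hence $\operatorname{Im}F(t)=\alpha+O(e^{-t/2})$, contradicting $\operatorname{Im}F'(t)\asymp e^{-t/4}$. ∎

**Lemma 5.** *For large $\Lambda$, small $\varepsilon$ and every control, $A\cong-A$, $\|A\|\le2b$, and $0,\pm2b$ are not eigenvalues of $A$.*

*Proof.* The matrix $J$ anticommutes with $A$. Also $A=\kappa^{1/2}(\operatorname{diag}(1,-1)+V)\kappa^{1/2}$ is injective, because $\|V\|<1$.

For real $f=(f_1,f_2)$, let $m_j$ be the mean of $f_1$ on $[j,j+1]$, and put
$$d_j^2=\int e^{-c|t-j|}|f(t)-(m_j,0)|^2dt.$$
Since $2b-\kappa(\xi)\gtrsim\min(1,\xi^2)$, Jensen's inequality and Plancherel give
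$$\sum d_j^2\lesssim\mathcal E(f):=\int f\cdot(2b-A_0)f.$$

Split $Q$ and $Q^2$ in (2) into their pieces on unit intervals. For the $j$th piece, write $f$ as $(m_j,0)$ plus a remainder. By Lemma 3(c) at $\xi=\xi'=0$, the constant part contributes zero for $k*(1_jQ)$, and $-\theta\pi^{-1/2}\Lambda q_j^2m_j^2$ for the Gaussian term.

Lemma 3(b) bounds everything else, including the nonlinear remainder and the last term of (2), since $q_0=\varepsilon$. We obtain
$$\int f\cdot Wf\le\sum_j\Big[(C-\theta\pi^{-1/2}\Lambda)q_j^2m_j^2+Cq_j|m_j|d_j+C\varepsilon d_j^2\Big],$$
with $C$ independent of $\Lambda$ and of $\varepsilon\le1/\Lambda$. For large $\Lambda$ and then small $\varepsilon$, this is at most $\mathcal E(f)/2$. Hence $2b-A\ge\frac12(2b-A_0)$, and the right side is nonnegative and injective. ∎

## 3. Reduction to a perturbed Dirac system

Fix $\delta>0$ much smaller than the decay rates above and the strip width in Step 1 below. These depend only on $\theta$. Put
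$$\mathcal D=\{|\operatorname{Im}z|<\delta,\ \operatorname{Re}z\ne0\},\qquad \omega_n=\sum_{l=0}^ne^{-\delta(n-l)}q_l.$$
To a vector $\varphi$ we associate $u=\varphi_1-i\varphi_2$, carrying the same subscripts and accents.

**Proposition 6.** *Fix $\varepsilon$ sufficiently small. For each control there are holomorphic functions $\varphi_n:\mathcal D\to\mathbb C^2$, $n\ge1$, with $\varphi_n$ depending only on $Q|_{[0,n]}$, such that:*

(i) *$\varphi_n$ is real on the real axis, its first component is even, and its second is odd. Moreover $u_n(z)\ne0$ for $\operatorname{Im}z\ge0$.*

(ii) *$\varphi_{n+1}=M_nP_n\varphi_n$, where $P_n$ is the transfer matrix over $[n,n+1]$ of*
$$\dot\varphi=J(z+Q(t)\mathsf X)\varphi.\tag{4}$$
*The matrix $M_n$ is holomorphic, real on the real axis, and has determinant one. It satisfies $M_n=1+O(\omega_n^2)$ on compact subsets of $\mathcal D$, uniformly in $Q$ and $n$.*

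(iii) *The measures $d\eta/(\pi|\varphi_n(\eta)|^2)$ converge vaguely on $(0,\infty)$ to a measure $\mu_Q$. The positive part of $A$ is unitarily equivalent to multiplication by $\kappa(\eta)$ on $L^2(\mu_Q)$. If controls $Q_j$ agree with $Q$ on $[0,L_j]$ and $L_j\to\infty$, then $\mu_{Q_j}\to\mu_Q$ vaguely.*

*Proof.* Let $H_\pm$ be the spaces of odd $\mathbb C^2$-valued functions with $e^{\pm2\delta|t|}f\in L^2$. Use the bilinear pairing $\langle f,g\rangle=\int_0^\infty f\cdot g$, and write $f\otimes g=f\langle g,\cdot\rangle$. Scalar functions and kernels are placed in the first component.

**Step 1: a Green operator with uniform bounds.** Write $\kappa(\xi)=e^{-h(\xi_*)}$, where $\xi_*=\sqrt{1+\xi^2}$. On a convex neighbourhood of $[1,\infty)$ of fixed width, $h$ is holomorphic, $\operatorname{Re}h'\ge c$, and $h',h''$ are bounded. In particular, $\kappa(z)$ is nonreal for nonreal $z\in\mathcal D$.

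For $\operatorname{Im}z>0$, let $R^+=(A_0-\kappa(z))^{-1}$. With $x=h(\xi_*)-h(z_*)$, the diagonal entries of $\kappa R^+$ are $1/(1-e^x)$ and $-1/(1+e^x)$. For $\xi,z$ in a thin strip the second is bounded, and
$$\frac1{1-e^x}=-\frac1{h'(z_*)(\xi_*-z_*)}+O(1)=-\frac{2z\gamma(z)}{\xi^2-z^2}+O(1).$$
The remainder is holomorphic and uniformly bounded. So, on odd functions, $\kappa R^+$ is a uniformly local multiplier plus the half-line kernel
$$-2\gamma(z)\sin(z\min(t,s))\,e^{iz\max(t,s)}.$$

Define $S=\kappa(z)^{-1/2}\sin zt$, and let $C$ be the result of applying the multiplier $\kappa^{-1/2}$ to $\operatorname{erf}(t)\cos zt$. The Fourier transform of the latter function is a sum of two Gaussians divided by $\xi\pm z$. Multiplication by $\kappa(\xi)^{-1/2}-\kappa(z)^{-1/2}$ cancels the poles. Thus $C$ is well defined, and
$$C=\kappa(z)^{-1/2}\cos zt+O(e^{-4\delta t})\qquad(t>0),$$
locally uniformly in $z$. Set
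$$R=R^++2\gamma(C+iS)\otimes S.$$
Then $\kappa^{1/2}R\kappa^{1/2}$ is a uniformly local multiplier plus the kernel
$$2\gamma(z)\big[1_{s>t}\sin z(s-t)+(\operatorname{erf}t-1)\cos zt\,\sin zs\big].$$
Since $|\gamma(z)|\lesssim1+1/|z|$, it is bounded on $H_+$ *uniformly* for $z\in\mathcal D$.

The identity $(\kappa-\kappa(z))^{-1}=\kappa(z)^{-1}\big(\kappa/(\kappa-\kappa(z))-1\big)$ gives an analogous formula for $R$. Thus $R$ extends holomorphically to $\mathcal D$ as a bounded operator on $H_+$, even in $z$ and real for real $z$. The symmetry of $R^+$ gives
$$R^T=R^++2\gamma S\otimes(C+iS)=R+2\gamma(S\otimes C-C\otimes S).\tag{5}$$

By Lemma 3(a), one choice of small $\varepsilon$ makes $1+\kappa^{1/2}R\kappa^{1/2}V$ invertible for all $z\in\mathcal D$. Hence $1+RW$ is invertible on $H_+$, and $1+R^TW$ is invertible on $H_-$. Their inverses are bounded uniformly in $Q$ and locally uniformly in $z$. Put
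$$\psi_z=(1+R^TW)^{-1}S\ne0.$$

**Step 2: definition of $\varphi_n$.** Use the control $Q1_{[0,n]}$, for which $W$ maps $H_-$ into $H_+$. Define
$$g_1=1-2\gamma\langle C,W\psi\rangle,\qquad g_2=2\gamma\langle S,W\psi\rangle,\qquad \varphi_n=e^{nzJ}g.$$
Reality and parity are immediate, and $u_n=e^{-inz}(g_1-ig_2)$. By (5),
$$\psi+RW\psi=g_1S+g_2C,\qquad \psi+R^+W\psi=(g_1-ig_2)S.\tag{6}$$
If $g=0$, the first identity puts $\psi$ in the kernel of $1+RW$ on $H_+$, which is impossible. If $\operatorname{Im}z>0$ and $u_n=0$, the second makes $\psi$ an $L^2$ eigenfunction of $A$ with a nonreal eigenvalue. This proves (i).

**Step 3: the spectral measure.** Keep the truncated control. By (5), (6) and (i), the resolvent $(1+R^+W)^{-1}R^+$ extends continuously to $z=\eta>0$ as an operator from $H_+$ to $H_-$. Since $R^+-\overline{R^+}=-4i\gamma S\otimes S$ there, its jump is
$$(1+R^+W)^{-1}(R^+-\overline{R^+})(1+W\overline{R^+})^{-1}=-4i\gamma\,\frac{\psi\otimes\psi}{|g|^2}.$$
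For real $f\in H_+$ and $\chi\in C_c(0,2b)$, Stone's formula gives
$$\langle f,\chi(A)f\rangle=\int_0^\infty\chi(\kappa(\eta))\,2\kappa(\eta)\langle f,\psi_\eta\rangle^2\,d\mu(\eta),\tag{7}$$
with $d\mu=d\eta/(\pi|\varphi_n|^2)$.

As $n\to\infty$, Lemma 3(b) shows that $W$ converges strongly on $L^2$ and on $H_-$. Thus the left side of (7) converges, and $\langle f,\psi_z\rangle$ converges locally uniformly. Near any $\eta$ we can choose $f$ for which this limit does not vanish. Therefore the measures converge vaguely, and (7) holds for $Q$ with the limit $\mu_Q$. The same argument applies to the controls $Q_j$.

By (7), the map $f\mapsto\sqrt{2\kappa(\eta)}\langle f,\psi_\eta\rangle$ induces an intertwining isometry from the positive spectral subspace into $L^2(\mu_Q)$. Its range reduces multiplication by the injective function $\kappa$. Since $\psi_\eta\ne0$ for all $\eta$, it is onto. This proves (iii).

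**Step 4: the recursion.** Use the controls $Q1_{[0,n]}+sQ1_{[n,n+1]}$ for $0\le s\le1$, and let a dot denote $d/ds$. Introduce the rows
$$Y_0=(S,C)e^{-nzJ},\qquad Y=Y_0-(1+RW)^{-1}RWY_0,$$
and the vector $v=e^{nzJ}g$. By (6), $\psi=Yv$. Differentiating the definitions of $\psi$ and $g$ and transposing gives the exact equation
$$\dot v=JHv,\qquad H=2\gamma\langle Y^T,\dot WY\rangle.\tag{8}$$
The matrix $H$ is symmetric, so the propagator has determinant one.

For $t>0$,
$$Y_0=\kappa(z)^{-1/2}\big(\sin z(t-n),\cos z(t-n)\big)+O(e^{\delta n-4\delta t}).$$
In particular, $|Y_0|\lesssim e^{\delta|t-n|}$. By (3) and Lemma 3(b), $\|e^{2\delta(|t|-n)}WY_0\|_2\lesssim\omega_n$. Hence, for $j\ge0$,
$$\|1_j(Y-Y_0)\|_2\lesssim\omega_ne^{2\delta|j-n|},\qquad [p]_j\lesssim\omega_ne^{\delta|j-n|},\qquad [\dot p]_j\lesssim q_ne^{-c|j-n|}.$$

We can therefore replace $Y$ by $Y_0$ and $\dot W$ by $W_1(\dot p)$ in (8), and discard the Gaussian term, at a cost $O(\omega_n^2)$. By parity, what remains is the integral over all of $\mathbb R$ for the single piece $k*(1_nQ)$. There we replace $Y_0$ by its trigonometric main term, at a cost $O(q_ne^{-\delta n})=O(\omega_n^2)$.

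The choice (1) and Lemma 3(c) give, for real compactly supported $q$,
$$\frac{2\gamma(z)}{\kappa(z)}\int e^{\pm izt}\,W_1(k*q)_{11}e^{\pm izt}\,dt=\pm2i\hat q(\pm2z).$$
The integrals with opposite signs vanish because $\hat k(0)=0$. Consequently
$$H=\int_0^1Q(n+t)\begin{pmatrix}\sin2zt&\cos2zt\\\cos2zt&-\sin2zt\end{pmatrix}dt+O(\omega_n^2).$$
The displayed matrix is $e^{-tzJ}\mathsf Xe^{tzJ}$. So the propagator of (8) differs from $e^{-zJ}P_n$ by $O(\omega_n^2)$. Since $v(0)=\varphi_n$ and $e^{zJ}v(1)=\varphi_{n+1}$, this proves (ii). ∎

The rest of the construction uses only Proposition 6.

## 4. Removing a measure from a solution

Let $\nu$ be a finite, compactly supported measure on $\mathbb R$. Let $\varphi$ be holomorphic near its support and real on the real axis. Define the symmetric kernel
$$K_\varphi(x,y)=\frac{\varphi(x)^TJ\varphi(y)}{x-y}.$$
Call $(\varphi,\nu)$ *admissible* if the compact operator $K=K_\varphi$ satisfies $1-K>0$ on $L^2(\nu)$. In that case define the *transform* $\tilde\varphi$ by
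$$\tilde\varphi(z)=\varphi(z)+\int K(z,y)\tilde\varphi(y)\,d\nu(y).$$
It is holomorphic wherever $\varphi$ is. Put
$$\Theta(z)=1-\int\frac{\tilde\varphi(y)\varphi(y)^TJ}{z-y}\,d\nu(y),\qquad N=\int\tilde\varphi\varphi^Td\nu,\qquad a=\operatorname{tr}N.$$
Then $\tilde\varphi=\Theta\varphi$ off the support, and $N$ is symmetric and nonnegative.

By Fredholm's formulas, admissibility is an open condition, and these objects are continuous, under weak convergence of measures on a fixed compact set.

**Lemma 7.**

(a) *The kernel $\tilde K=K_{\tilde\varphi}$ is the resolvent kernel of $K$: $1+\tilde K=(1-K)^{-1}$.*

(b) *The pair $(\varphi,\nu+\nu')$ is admissible if and only if $(\varphi,\nu)$ and $(\tilde\varphi,\nu')$ are. Transforming by $\nu+\nu'$ is the same as transforming successively. The matrices $\Theta$ multiply and the numbers $a$ add.*

(c) *We have $\det\Theta=1$ and $\|\Theta(z)^{\pm1}-1\|\le\exp\big(a/\operatorname{dist}(z,\operatorname{supp}\nu)\big)-1$.*

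(d) *Suppose $\dot\varphi=JH\varphi$, with $H(z)$ symmetric, holomorphic and real on the real axis. For a contour surrounding $\operatorname{supp}\nu$ and $z$,*
$$\dot{\tilde\varphi}(z)=\frac1{2\pi i}\oint\frac{(\Theta JH\Theta^{-1})(\zeta)}{\zeta-z}\,d\zeta\;\tilde\varphi(z),\qquad \dot N=\frac1{2\pi i}\oint(JH-\Theta JH\Theta^{-1})J\,d\zeta.$$
*Admissibility persists as long as $a$ and $H$ remain bounded.*

*Proof.* (a) Multiplication by $x-y$ is a derivation for composition of kernels. The resolvent kernel $r$ therefore satisfies
$$(x-y)r=(1+r)\big[(x-y)K\big](1+r)=\tilde\varphi(x)^TJ\tilde\varphi(y).$$
This computation also applies when $x$ or $y$ is outside the support.

(b) On $L^2(\nu)\oplus L^2(\nu')$, the Schur complement of $1-K$ is $1-\tilde K$ on $L^2(\nu')$. Block elimination proves everything except the product rule. For that rule, multiply the two formulas for $\Theta$ and use (a) together with
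$$\frac{x-y}{(z-x)(z-y)}=\frac1{z-x}-\frac1{z-y}.$$

(c) For one atom at $y$, we have $\Theta^{\pm1}=1\mp NJ/(z-y)$, where $N$ has rank at most one and norm $a$. Part (b) gives the claim for finitely many atoms, and weak approximation gives it in general.

(d) By Cauchy's formula and linearity, it suffices to compute with $H(z)=H_0/(\zeta-z)$. Then
$$\dot K(x,y)=\frac{\varphi(x)^TH_0\varphi(y)}{(\zeta-x)(\zeta-y)},\qquad \int\frac{\tilde\varphi\varphi^T}{\zeta-y}\,d\nu=(\Theta(\zeta)-1)J.$$
It follows that $\dot\varphi+\dot K\tilde\varphi=\Theta(\zeta)JH_0\varphi/(\zeta-\cdot)$. Partial fractions, (a), and $\Theta^{-1}=J^{-1}\Theta^TJ$ give
$$(1+\tilde K)\frac{\varphi}{\zeta-\cdot}=\frac{\Theta(\zeta)^{-1}\tilde\varphi}{\zeta-\cdot}.$$
The first formula now follows from $\dot{\tilde\varphi}=(1+\tilde K)(\dot\varphi+\dot K\tilde\varphi)$. For the second, with $\Theta=\Theta(\zeta)$,
$$\dot N=\Theta JH_0\Theta^{-1}(\Theta-1)J-(\Theta-1)JH_0J=(JH_0-\Theta JH_0\Theta^{-1})J.$$

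Finally, while $a$ and $H$ are bounded, (c) shows that $\tilde\varphi$ solves a linear equation with bounded coefficients near the support. So $(1-K)^{-1}=1+\tilde K$ stays bounded on finite time intervals, and positivity cannot be lost. ∎

## 5. The feedback rule

A *window* is a set $I=\{\alpha\le|\eta|\le\beta\}$ with $0<\alpha<\beta<\infty$. A finite even measure is *thin* if its support is a compact Lebesgue-null subset of $\mathbb R\setminus\{0\}$. We extend $\mu_Q$ evenly.

Suppose that $\nu$ is thin, $Q$ has been chosen on $[0,n]$, and $(\varphi_n,\nu)$ is admissible. The *feedback rule for $\nu$* defines $Q$ on $[n,n+1]$ by solving (4), starting from $\varphi_n$, with
$$Q=N_{11}-N_{22}.\tag{9}$$
This is a locally Lipschitz equation for $\varphi$ in a space of bounded holomorphic functions near $\operatorname{supp}\nu$. Proposition 6 then determines $\varphi_{n+1}$. A subscript $n$ refers to the pair $(\varphi_n,\nu)$.

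**Proposition 8.** *Let $\nu$ be thin and supported in a window $I$. Suppose that $(\varphi_L,\nu)$ is admissible and that $a_L+\omega_{L-1}^2\le\tau$, where $\tau$ is sufficiently small in terms of $I$. Then the feedback rule can be applied for all $n\ge L$, and*
$$\sup_{t\ge L}|Q(t)|+\sum_{n\ge L}\omega_n^2\lesssim\tau,\tag{10}$$
$$\tilde\varphi_{n+1}=\tilde M_ne^{zJ}\tilde\varphi_n,\qquad \det\tilde M_n=1,\qquad \tilde M_n=1+O(\omega_n^2).\tag{11}$$
*Here $\tilde M_n$ is holomorphic on a fixed neighbourhood of $I$ and real on the real axis. The constants are independent of $\nu$, $L$ and $Q|_{[0,L]}$.*

*Moreover, $a_n\to0$ and $Q(t)\to0$. The functions $e^{in\eta}\tilde u_n(\eta)$ converge locally uniformly on $\mathbb R\setminus\{0\}$ to a continuous function $U$ without zeros, and*
$$\mu_Q=\nu+w\,d\eta,\qquad w=\frac1{\pi|U|^2}.\tag{12}$$

*Proof.* **Existence and bounds.** Equation (4) preserves parity, so $N_{12}=0$. Since $\Theta=1-NJ/\zeta+O(\zeta^{-2})$ at infinity, Lemma 7(d) and (9) give
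$$\dot{\tilde\varphi}=(zJ+QJ\mathsf X+N+JNJ)\tilde\varphi=zJ\tilde\varphi.$$
Differentiating $a=\int\tilde\varphi\cdot\varphi\,d\nu$ now gives $\dot a=-Q^2$. Also $|Q|\le a$. Thus the flow exists for the whole unit interval and lowers $a$ by $q_n^2$.

Next write $M_n=e^{JH_n}$, with $H_n$ symmetric and $O(\omega_n^2)$. Apply Lemma 7(c),(d) to $e^{sJH_n}$, $0\le s\le1$, using a fixed contour around $I$. While $a\le1$, we get $|\dot a|\lesssim a\omega_n^2$, and the equation for $\tilde\varphi$ has a traceless coefficient of size $O(\omega_n^2)$. This gives (11) and
$$a_{n+1}\le(a_n-q_n^2)e^{C\omega_n^2}.$$
By Young's inequality,
$$\sum_{n=L}^m\omega_n^2\lesssim\omega_{L-1}^2+\sum_{n=L}^mq_n^2.$$
For small $\tau$, induction therefore yields $a_{m+1}+\sum_{n=L}^mq_n^2\le2a_L$. This proves existence and (10), including the requirement $|Q|\le\varepsilon$. Formula (11) also holds on every larger window for large $n$.

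We have $\|e^{iz}e^{zJ}\|=1$ for $\operatorname{Im}z\ge0$. So (11) shows that $e^{inz}\tilde\varphi_n$ is bounded, and that $e^{inz}\tilde u_n$ converges uniformly, on a closed upper neighbourhood of any window. On the window itself, $|\tilde\varphi_n|$ is bounded below. After shrinking the neighbourhood, we therefore have, for large $n$,
$$|\tilde u_n(z)|\asymp|\tilde\varphi_n(z)|\asymp e^{n\operatorname{Im}z}.\tag{13}$$
Here and in the rest of the proof, constants may depend on $Q$ and $\nu$.

**Decay of $a_n$.** If $M=1+O(\omega_n^2)$ is holomorphic with determinant one, then $M^TJM=J$ implies
$$|K_{M\varphi}(x,y)-K_\varphi(x,y)|\lesssim\omega_n^2|\varphi(x)||\varphi(y)|.\tag{14}$$
Along (4), the operator $K$ increases, since $\dot K=\varphi(x)\cdot\varphi(y)$. Also $\|\varphi\|_{L^2(\nu)}^2\le a\|1-K\|$. Hence
$$\|1-K_{n+1}\|\le(1+C\omega_n^2)\|1-K_n\|,$$
and so $1+\tilde K_n\ge c$ uniformly in $n$.

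For a fixed integer $T$, (11) and (14) give
$$\tilde K_n(x,y)-\tilde K_{n-T}(x,y)=\operatorname{Re}\Big(\tilde u_n(x)\overline{\tilde u_n(y)}\int_0^Te^{is(x-y)}ds\Big)+o(1)\tag{15}$$
uniformly on $I\times I$. Define $V_n:L^2(0,T)\to L^2(\nu)$ by $V_ng=\tilde u_n\hat g$. Then $1+\tilde K_n\ge c(1+V_nV_n^*)$ for large $n$, with $c$ independent of $T$.

Now $a_n=((1+\tilde K_n)^{-1}\tilde u_n,\tilde u_n)$, and
$$((1+V_nV_n^*)^{-1}f,f)=\min_g\big(\|f-V_ng\|^2+\|g\|^2\big).$$
It follows that
$$\limsup a_n\lesssim\|1-\hat g\|^2_{L^2(\nu)}+\|g\|_2^2.$$
By truncation this holds for every $g\in L^1\cap L^2(0,\infty)$.

Since the support of $\nu$ is null, we can choose $0\le\rho\in C_c^\infty$ arbitrarily large on it and arbitrarily small in $L^2$. Let $f$ be the function in the Hardy space $H^2$ of the upper half-plane with real part $\rho$, and take $\hat g=1-e^{-f}$. Then $|1-\hat g|=e^{-\rho}$ and $\|g\|_2\lesssim\|\rho\|_2$. Also $g\in L^1$, because $\hat g'\in L^2$. Thus $a_n\to0$, and hence $Q\to0$.

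**Identification of the measure.** Omit the index $n$, and put $u^\sharp=\varphi_1+i\varphi_2$. The identity $\tilde\varphi=\Theta\varphi$ takes the form
$$\tilde u=\mathsf Au+\mathsf Bu^\sharp,\qquad \mathsf B(z)=\frac1{2i}\int\frac{u(y)\tilde u(y)}{z-y}\,d\nu(y).$$
On the real axis off the support, $\det\Theta=1$ gives $|\mathsf A|^2-|\mathsf B|^2=1$. Taking the squared modulus of $\mathsf Au=\tilde u-\mathsf B\bar u$ yields
$$|u|^{-2}-|\tilde u|^{-2}=\operatorname{Re}f,\qquad f=\frac{2\mathsf B}{u\tilde u}.$$
The function $f+i\int(z-y)^{-1}d\nu(y)$ is holomorphic across $\mathbb R\setminus\{0\}$. So the boundary measure of $\operatorname{Re}f$ from above is
$$(|u|^{-2}-|\tilde u|^{-2})\,d\eta-\pi\nu.$$

Take $0<\alpha<\beta$ outside the support, and join them by a fixed arc in the upper half-plane, close enough to the axis for (13) to hold on and below it. By (13) and Proposition 6(i), $f_n$ has no poles between the arc and the axis. Hence
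$$\int_\alpha^\beta(|u_n|^{-2}-|\tilde u_n|^{-2})\,d\eta-\pi\nu([\alpha,\beta])=\operatorname{Re}\int_{\rm arc}f_n\,dz.$$
On the arc, $\Theta_n\to1$ uniformly by Lemma 7(c). Together with (13), this gives $f_n\to0$ there. Letting $n\to\infty$ proves (12). ∎

## 6. Reaching an arbitrary measure class

A *state* $(Q,\nu,w)$ is an outcome of Proposition 8. For example, $Q=\varepsilon1_{[0,1)}$ with $\nu=0$ is a state.

We modify a state by keeping $Q$ on $[0,L]$ and restarting the feedback rule there with a different measure. Recall that $a_L$, $\omega_{L-1}$ and $\sup_{t\ge L}|Q|$ tend to zero as $L\to\infty$.

We say that a conclusion can be reached *by a small change* if the new control can be made to agree with $Q$ on any prescribed bounded interval and to be arbitrarily close to $Q$ uniformly. In the next three lemmas, $(Q,\nu,w)$ is a state and $I$ is a window containing the support of $\nu$.

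**Lemma 9 (insertion).** *Let $\sigma$ be thin and supported in $I$. A small change gives a state with singular part $\nu+t\sigma$, for some $t>0$, and with density arbitrarily close to $w$ uniformly on $I$.*

*Proof.* Choose $L$ large and then $t$ small. Apply continuity of the transform, followed by (10)–(12). ∎

**Lemma 10 (exchange).** *Let $\mathcal M$ be a class of thin measures on $I$ that is closed under addition and weakly dense among the finite even measures on $I$. Let $\chi:I\to(0,1]$ be even and continuous. A small change gives a state with singular part $\nu+\sigma$, where $\sigma\in\mathcal M$, and with density arbitrarily close to $\chi w$ in $L^1(I)$.*

*Proof.* **One step.** Let $\rho$ be even and continuous on $I$ and zero elsewhere, with $0\le\rho\le\tau$ and $\tau$ small in terms of $I$. We construct states $(Q^L,\nu+\sigma_L,w^L)$, with $\sigma_L\in\mathcal M$, whose controls agree with $Q$ up to time $L$ and are $O(\tau)$ afterwards. For every continuous $h\ge0$, they will satisfy
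$$\lim_{L\to\infty}\int_Ihw^L=\int_Ih(1-\rho)w,\qquad \limsup_{L\to\infty}\int_I\frac h{w^L}\le(1+C_I\tau^2)\int_I\frac h{(1-\rho)w},\tag{16}$$
where $C_I$ is independent of the state.

First transform $\tilde\varphi_L$ by the auxiliary measure $\rho w\,d\eta$. Write $\tilde u_L=|\tilde u_L|e^{-i\vartheta}$, and put $\rho_L=\pi|\tilde u_L|^2\rho w$. Then $\rho_L\to\rho$ uniformly. Let $P_+$ be the projection onto $H^2$, and define on $L^2(I)$ the compression
$$\Pi_L=P_+-e^{2i\vartheta}P_+e^{-2i\vartheta}.$$
Its norm is at most one, and its kernel is
$$e^{i(\vartheta(x)-\vartheta(y))}\,\frac{\sin(\vartheta(x)-\vartheta(y))}{\pi(x-y)}.$$
Thus $\tilde K_L$ on $L^2(\rho w\,d\eta)$ has the same nonzero spectrum as $\sqrt{\rho_L}\,\Pi_L\sqrt{\rho_L}$. For large $L$ the pair is therefore admissible, with $a\lesssim\tau$. Its transform replaces $\tilde u_L$ by $\tilde u_Ly_L$, where
$$y_L=1+\Pi_L(\rho_Ly_L).$$

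Since $e^{-i\vartheta}=e^{-iL\eta}(U/|U|+o(1))$, we have $\Pi_L\to P_+$ strongly. Hence $y_L\to y$ in $L^2(I)$, where $y=1+P_+(\rho y)$. Extend $y$ to $\mathbb R$ by this equation.

Both $y-1$ and the complex conjugate of $(1-\rho)y-1$ belong to $H^2$. So the real function $(1-\rho)|y|^2-1$ belongs to the sum of Hardy spaces $H^1+H^2$, and must vanish. Thus
$$\pi|Uy|^2=\frac1{(1-\rho)w}.\tag{17}$$

Choose $\sigma_L\in\mathcal M$ converging weakly to $\rho w\,d\eta$, so rapidly that using $\sigma_L$ instead changes the transform at time $L$, and its number $a$, by $o(1)$. By Lemma 7(b), we may restart the feedback rule with $\nu+\sigma_L$. The first assertion of (16) follows from (12) and the vague convergence $\mu_{Q^L}\to\mu_Q$.

For the second, let $v_n=e^{in\eta}\tilde u_n$ refer to the new state. Then $v_L\to Uy$ in $L^2(I)$. Equation (11) reads
$$v_{n+1}=\alpha_nv_n+\beta_ne^{2i(n+1)\eta}\bar v_n,\qquad |\alpha_n|^2-|\beta_n|^2=1,$$
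where $\alpha_n-1$ and $\beta_n$ are $O(\omega_n^2)$ in $C^1(I)$. By (10), $v_n=v_L(1+O(\tau))$. Summing the increments of $|v_n|^2$ gives
$$|v_\infty|^2=(1+O(\tau^2))|v_L|^2+2\operatorname{Re}\sum_{n\ge L}\bar\beta_ne^{-2i(n+1)\eta}v_L^2.$$
Integrate against $h$. The last term tends to zero by the Riemann–Lebesgue lemma, because $v_L^2$ converges in $L^1$ and $\sum\|\beta_n\|_{C^1}\lesssim\tau$. Since $1/w^L=\pi|v_\infty|^2$, formula (17) proves (16).

**Iteration.** Apply the step $M$ times with $1-\rho=\chi^{1/M}$ on $I$, so that $\tau=O(1/M)$. Let $w_j$ be the density after step $j$, and put $w_j^*=\chi^{j/M}w$. At step $j$, use (16) with $h=1/w_j^*$ and $h=w_j^*$, and take $L$ large. We obtain
$$\int_I\frac{w_M}{\chi w}\le|I|+\frac1M,\qquad \int_I\frac{\chi w}{w_M}\le\Big(1+\frac C{M^2}\Big)^M|I|+\frac1M.$$
Adding and subtracting $2|I|$ gives
$$\int_I\frac{(w_M-\chi w)^2}{w_M\,\chi w}=O(1/M).$$
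The integrals $\int_Iw_M\chi w$ are bounded. By Cauchy–Schwarz, $w_M\to\chi w$ in $L^1(I)$. The controls are $O(1/M)$ after the first restart, so the change is small. ∎

The next lemma converts an atom back into absolutely continuous mass concentrated on a prescribed set.

**Lemma 11 (release).** *Let $Z$ be a symmetric Borel set with a Lebesgue density point $x>0$. Suppose $\nu=\nu_0+m(\delta_x+\delta_{-x})$, with $\nu_0\ge0$ and $m>0$. A small change gives a state with singular part $\nu_0$ and density $w'$ such that*
$$\int_{I\setminus Z}|w'-w|+\int_I(w-w')_+$$
*is arbitrarily small.*

*Proof.* Restart the feedback rule at time $L$ with $\nu_0$. This is allowed by Lemma 7(b). Let $w^L$ be the resulting density, and let $\varphi^\flat$ be the transform of $\varphi_L$ by $\nu-m\delta_x$. Lemma 7(b),(c) and (10)–(12) give
$$w^L=\frac{1+o(1)}{\pi|\varphi^\flat|^2}\quad\text{uniformly on }I\cap(0,\infty).$$
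They also give $w^L\to w$ pointwise on $I\setminus\{\pm x\}$.

Write $\tilde\varphi,\tilde K$ for the objects of the original state at time $L$. Transforming $\varphi^\flat$ by $m\delta_x$ gives $\tilde\varphi$, so
$$\varphi^\flat(\eta)=\tilde\varphi(\eta)-m\tilde K(\eta,x)\varphi^\flat(x),\qquad \varphi^\flat(x)=\frac{\tilde\varphi(x)}{1+m\tilde K(x,x)}.$$
By (15), $\tilde K(x,x)\asymp L$. By (13) and Cauchy's estimates, $\tilde\varphi'=O(L)$ and $\partial_\eta\tilde K(\eta,x)=O(L^2)$ for $|\eta-x|\le1/L$. We get three lower bounds.

- For $|\eta-x|\le c/L^2$, the displayed formulas give $|\varphi^\flat(\eta)|\gtrsim1/L$.
- For $|\eta-x|\le c/L$, the identity $\varphi^\flat(\eta)^TJ\tilde\varphi(x)=(\eta-x)\tilde K(\eta,x)$ gives $|\varphi^\flat(\eta)|\gtrsim L|\eta-x|$.
- For $|\eta-x|\ge c/L$, Lemma 7(c) gives $|\varphi^\flat(\eta)|\gtrsim1$, since this one-atom transform has $a=O(1/L)$.

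Therefore
$$w^L(\eta)\lesssim1+\frac{L^2}{1+L^4(\eta-x)^2}\quad\text{on }I\cap(0,\infty).$$
The last term is a Poisson kernel of width $L^{-2}$. Its integral over the complement of $Z$ tends to zero because $x$ is a density point. Dominated convergence and evenness complete the proof. ∎

### Proof of Theorem 1

Pull back $\mathfrak m|_{(0,b)}$ under $\eta\mapsto\kappa(\eta)/2$ and extend it evenly. The resulting measure is equivalent to
$$\nu_*+1_Z\,d\eta,$$
where $\nu_*$ is finite, even and singular, and $Z$ is a symmetric Borel set. By inner regularity, $\nu_*=\sum_{k\ge1}\sigma_k$ with each $\sigma_k$ thin. Choose increasing windows $I_k\supset\operatorname{supp}\sigma_k$ that exhaust $\mathbb R\setminus\{0\}$.

Let $\mathcal M_k$ consist of the measures $\sigma'+\sigma''$ on $I_k$, where $\sigma'\ll\nu_*$ is thin and $\sigma''$ is an even finite sum of atoms at density points of $Z$. Since $\mathfrak m$ has full support, every open interval either has positive $\nu_*$-measure or contains a density point of $Z$. Hence $\mathcal M_k$ satisfies the hypotheses of Lemma 10.

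Start from a state $(Q_1,0,w_1)$. Given $(Q_k,\nu_k,w_k)$ with $\nu_k$ supported in $I_k$, put
$$s_k=2^{-k}\min\Big(1,\ \min_{i\le k}\min_{I_i}w_i\Big).$$
Perform three operations on $I_k$:

1. Apply Lemma 10 with $\chi$ close to $1_Z$ in $L^1(I_k)$. This adds a measure $\sigma'+\sigma''\in\mathcal M_k$.
2. Remove the finitely many pairs of atoms of $\sigma''$ by Lemma 11.
3. Add a positive multiple of $\sigma_k$ by Lemma 9.

With sufficiently small tolerances, the resulting state satisfies
$$\nu_k+t_k\sigma_k\le\nu_{k+1}\ll\nu_*\quad\text{for some }t_k>0,\tag{18}$$
$$\int_{I_k\setminus Z}w_{k+1}+\int_{I_k\cap Z}(w_k-w_{k+1})_+\le s_k.\tag{19}$$
We also arrange that $Q_{k+1}=Q_k$ on $[0,k]$ and $\|Q_{k+1}-Q_k\|_\infty\le2^{-k}$.

The controls converge uniformly to a control $Q$ with $Q(t)\to0$. By Proposition 6(iii), the measures $\mu_k=\nu_k+w_k\,d\eta$ converge vaguely to $\mu_Q$. In particular, their masses on each window are bounded.

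For $j>k$, (18) and (19) show that the negative part of $\mu_{j+1}-\mu_j$ has mass at most $s_j+s_{j-1}$ on $I_k$. These bounds are summable, so the positive parts are summable too. Thus the convergence holds in total variation on every window, and
$$\mu_Q=\nu_\infty+w_\infty\,d\eta,\qquad \nu_\infty=\lim\nu_k,\qquad w_\infty=\lim w_k\ \text{ in }L^1_{\rm loc}.$$

By (18), $\nu_\infty$ is equivalent to $\nu_*$. By (19), $w_\infty=0$ almost everywhere outside $Z$, and
$$\int_{I_k\cap Z}(w_k-w_\infty)_+\le\sum_{j\ge k}s_j\le2^{1-k}\min_{I_k}w_k.$$
The zero set of $w_\infty$ in $I_k\cap Z$ therefore has measure at most $2^{1-k}$. Letting $k\to\infty$ shows that $w_\infty>0$ almost everywhere on $Z$. Hence $\mu_Q$ is equivalent to $\nu_*+1_Z\,d\eta$.

By Proposition 6(iii) and Lemma 5, $A/2$ is unitarily equivalent to multiplication by $x$ on $L^2(\mathfrak m)$. Lemma 4 provides the required curve, for the angle $\theta$ and for the angle $2\pi-\theta$. ∎

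Corollary 2 follows by taking $\mathfrak m$ to be Lebesgue measure plus the desired singular measure, a singular continuous measure of full support, or an atomic measure of full support.

## References

[A] L. V. Ahlfors, *Quasiconformal reflections*, Acta Math. 109 (1963).

[AC] H. Ammari and M. J. Colbrook, *On the planar Neumann–Poincaré inverse spectral problem*, arXiv:2610.29661.

[BZ] E. Bonnetier and H. Zhang, *Characterization of the essential spectrum of the Neumann–Poincaré operator in 2D domains with corner via Weyl sequences*, arXiv:1702.08127.

[GL] I. M. Gelfand and B. M. Levitan, *On the determination of a differential equation from its spectral function*, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951).

[HKL] J. Helsing, H. Kang and M. Lim, *Classification of spectra of the Neumann–Poincaré operator on planar domains with corners by resonance*, Ann. Inst. H. Poincaré C 34 (2017).

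[IIKS] A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, *Differential equations for quantum correlation functions*, Int. J. Mod. Phys. B 4 (1990).

[LPS] W. Li, K.-M. Perfekt and S. P. Shipman, *Infinitely many embedded eigenvalues for the Neumann–Poincaré operator in 3D*, arXiv:2009.04371.

[LS] W. Li and S. P. Shipman, *Embedded eigenvalues for the Neumann–Poincaré operator*, J. Integral Equations Appl. 31 (2019); arXiv:1806.00950.

[P] K.-M. Perfekt, *Plasmonic eigenvalue problem for corners: limiting absorption principle and absolute continuity in the essential spectrum*, arXiv:1911.12294.

[PP1] K.-M. Perfekt and M. Putinar, *Spectral bounds for the Neumann–Poincaré operator on planar domains with corners*, J. Anal. Math. 124 (2014).

[PP2] K.-M. Perfekt and M. Putinar, *The essential spectrum of the Neumann–Poincaré operator on a domain with corners*, Arch. Ration. Mech. Anal. 223 (2017).

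[Sc] M. Schiffer, *The Fredholm eigen values of plane domains*, Pacific J. Math. 7 (1957).

[Si] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*, AMS, 2005.
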